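\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ql}{\mathbb Q_\ell}
\newcommand{\qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Cycle conjectures and generation in degree one]{Cycle conjectures and generation in degree one over finite fields}
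\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balkan and Schreieder characterized the Tate, Beilinson and semi-simplicity conjectures over a finite field by the vanishing of certain Galois invariant classes at the generic point of projective space. We show that it suffices for these classes to become sums of products of degree one classes over a finite extension. More generally, the three conjectures hold if and only if the $\ell$-adic cohomology of function fields over $\bar\F_p$ is generated in degree one up to finite extensions. This condition involves no Galois action, and it can be tested on any infinite subsequence of one explicit sequence of finite-dimensional cohomology groups.
\end{abstract}

\maketitle

\section{Introduction}

We fix a finite field $\F$ with $q$ elements and characteristic $p$, an algebraic closure $k=\bar\F$, and a prime $\ell\neq p$. We write $G_\F$ for the Galois group of $k/\F$, $F\in G_\F$ for the geometric Frobenius, and $\bar X=X\times_\F k$ for an $\F$-scheme $X$. Cohomology has coefficients in $\ql$ unless indicated otherwise.

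\subsection{Cycle conjectures}
For a smooth projective $\F$-variety $X$, consider the cycle class map
$$
\CH^i(X)\otimes\ql\longrightarrow H^{2i}(\bar X,\ql(i))^{G_\F}.
$$
Its surjectivity is the Tate conjecture and its injectivity is the Beilinson conjecture. The semi-simplicity conjecture of Grothendieck and Serre says that $F$ acts semi-simply on $H^*(\bar X)$. By \emph{the cycle conjectures over $\F$} we mean these three statements, in all degrees and for all smooth projective $\F$-varieties.

\subsection{Birational invariants}
For an $\F$-variety $X$, put
$$
H^i(F_0\bar X,\ql(j)):=\varinjlim H^i(\bar U,\ql(j)),
$$
where $U$ runs through the dense open subsets of $X$. Our starting point is the following result.

\begin{theorem}[Balkan--Schreieder {\cite[Theorem 1.1]{BS}}]\label{thm:BS}
The cycle conjectures over $\F$ hold if and only if
$H^{2i}(F_0\CP^n_k,\ql(i+1))^{G_\F}=0$ for all $i,n\geq 2$.
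\end{theorem}

This criterion concerns one Frobenius eigenvalue in each even degree. It has to be checked for every $i$, and for classes that ramify along arbitrary hypersurfaces. We improve on these points by using the ring structure of $H^*(F_0\bar X)$.

If $K$ is the function field of a $k$-variety $Y$, we write $H^i(K):=H^i(F_0Y)$.

\begin{definition}
A class $\alpha\in H^i(K)$ is \emph{decomposable} if there is a finite extension $L/K$ such that the image of $\alpha$ in $H^i(L)$ is a linear combination of products $a_1\cup\dots\cup a_i$ with $a_s\in H^1(L)$. A class in $H^i(F_0\bar X,\ql(j))$ is decomposable if, ignoring the twist, it is so on each component of $\bar X$.
\end{definition}

\subsection{Main results}
Let $U_n\subset\A^n_\F$ be the complement of the hyperplanes and quadrics
\begin{equation}\label{eq:Un}
x_a=0,\qquad x_1+\dots+x_a=0,\qquad x_a=x_bx_c\qquad(1\leq a,b,c\leq n).
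\end{equation}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item\label{main1} The cycle conjectures over $\F$ hold.
\item\label{main2} For all $i,n\geq2$, every class in $H^{2i}(F_0\CP^n_k,\ql(i+1))^{G_\F}$ is decomposable.
\item\label{main3} For infinitely many $n$ there is a $k$-variety $V$ with an \'etale morphism $f:V\to\bar U_{2n}$ such that $f^*H^n(\bar U_{2n})$ lies in the image of $\bigwedge^nH^1(V)\to H^n(V)$.
\item\label{main4} For every finitely generated field $K/k$ and every $i$, all classes in $H^i(K)$ are decomposable.
\end{enumerate}
\end{theorem}

Condition \eqref{main2} relaxes the vanishing in Theorem \ref{thm:BS}. Condition \eqref{main3} does not mention the Galois action, involves only explicit finite-dimensional groups, and allows one to skip arbitrarily long ranges of degrees. Condition \eqref{main4} says that the algebra $\varinjlim_{L/K\text{ finite}}H^*(L)$ is generated in degree one.

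One half of the proof is the following unconditional theorem. A \emph{Weil integer of weight $w$} is an algebraic integer in $\qlb$ all of whose complex conjugates have absolute value $q^{w/2}$, where $w\in\Z$. Divisibility refers to the ring of algebraic integers.

\begin{theorem}\label{thm:eigen}
Let $i\geq1$ and let $\lambda$ be a Weil integer. There is an $\F$-variety $X$ such that $\lambda$ is an eigenvalue of $F$ on the decomposable classes in $H^i(F_0\bar X)$ if and only if $\lambda$ divides $q^i$ and does not divide $q^{i-1}$.
\end{theorem}

As a consequence, the vanishing in Theorem \ref{thm:BS} extends to all eigenvalues for which it can possibly hold.

\begin{corollary}\label{cor:eigen}
The cycle conjectures over $\F$ hold if and only if, for all $\F$-varieties $X$ and all $i\geq1$, no eigenvalue of $F$ on $H^i(F_0\bar X)$ divides $q^{i-1}$.
\end{corollary}

Every eigenvalue on $H^i(F_0\bar X)$ is a Weil integer dividing $q^i$ (Lemma \ref{lem:weights}). So by Theorem \ref{thm:eigen} no further eigenvalue can be excluded in the corollary.

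The varieties $U_n$ also give an explicit vanishing criterion.

\begin{theorem}\label{thm:explicit}
The cycle conjectures over $\F$ hold if and only if the restriction map
$$
H^i(\bar U_n,\ql(j))^{G_\F}\longrightarrow H^i(F_0\CP^n_k,\ql(j))
$$
is zero for all $n$ and all $i>j$.
\end{theorem}

Finally, the variant \cite[Theorem 1.2]{BS} of Theorem \ref{thm:BS}, which concerns the Tate and semi-simplicity conjectures, has a counterpart that needs no passage to open subsets.

\begin{theorem}\label{thm:projective}
The Tate and semi-simplicity conjectures hold for all smooth projective $\F$-varieties if and only if every smooth projective $k$-variety $X$ has a smooth projective alteration $f:Y\to X$ such that $f^*H^*(X)$ lies in the subalgebra of $H^*(Y)$ generated by $H^1(Y)$.
\end{theorem}

\subsection{Relation to earlier work}
With coefficients in $\Z/\ell^r$, the cohomology of $K$ is generated in degree one by the norm residue theorem of Rost and Voevodsky \cite{Voe}. Theorem \ref{thm:main} identifies the cycle conjectures with a $\ql$-analogue of this statement.

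Apart from \cite{BS}, the closest work is Kahn's reformulation \cite{Kah} of the cycle conjectures, which describes the Galois invariant classes at the generic point by Milnor K-theory; see also \cite[\S12]{Jan} and \cite{Gei}. We use this description (Proposition \ref{prop:GK}) and extend its surjectivity part to all Frobenius eigenvalues. For this we follow the way in which Milne and Ramachandran \cite[\S1]{MR} deduce the generalized Tate conjecture from the Tate conjecture and Honda's theorem. Transfers of products of degree one classes are the cohomological counterpart of Somekawa's K-groups, cf.\ \cite{KY}, and Tate classes on semi-abelian varieties were studied in \cite{AK}. The construction behind $U_n$ adapts the classical device of breaking a polynomial into elementary equations, familiar from Mn\"ev's universality theorem and used for motives in \cite{BB}.

A further input is the Tate conjecture for abelian varieties over finite fields (Theorem \ref{thm:AV}), which was obtained in 2026 by combining the preprint \cite{OAI} with \cite{Mil99}. It enters only through the ``only if'' part of Theorem \ref{thm:eigen} and the ``if'' part of Theorem \ref{thm:projective}. Theorem \ref{thm:explicit} and the implication \eqref{main1}$\Rightarrow$\eqref{main4} do not depend on it.

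We prove no new case of the cycle conjectures. We also do not know whether decomposability in top degree alone, that is, of $H^n(F_0\CP^n_k)$ for all $n$, implies them; see Remark \ref{rem:degrees}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the formal properties of decomposable classes. Sections \ref{sec:galois} and \ref{sec:conj} gather the facts on Frobenius eigenvalues and on the cycle conjectures that we need; these are essentially known. In Section \ref{sec:dec} we prove Theorems \ref{thm:eigen} and \ref{thm:projective} and show that the cycle conjectures imply generation in degree one. Section \ref{sec:Un} carries out the reduction to $U_n$ and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Varieties are integral, but those over $\F$ need not be geometrically integral. Alterations are provided by \cite{dJ}. We fix an isomorphism $\ql(1)\simeq\ql$ over $k$ and drop twists when the Galois action plays no role. The Kummer class of a unit $t$ is denoted by $(t)$. On a product we write $\alpha\times\beta=p_1^*\alpha\cup p_2^*\beta$.

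Let $M$ be a $\ql$-vector space with an action of $F$ that is a union of finite-dimensional stable subspaces. We denote by $M_\lambda\subset M\otimes\qlb$ the generalized eigenspace for $\lambda\in\qlb$. The functor $M\mapsto M_\lambda$ is exact and commutes with direct limits. The $G_\F$-invariant classes in $H^i(-,\ql(j))$ correspond to the classes in $H^i(-)$ on which $F$ acts by $q^j$.

Replacing $\F$ by its extension of degree $m$ replaces $q$ and $\lambda$ by $q^m$ and $\lambda^m$. This preserves weights, and it does not affect whether $\lambda$ divides a given power of $q$.

\subsection{Transfers and residues}\label{subsec:residues}
Let $L/K$ be a finite extension of finitely generated fields over $k$. Proper pushforward gives a transfer $\operatorname{Tr}:H^i(L)\to H^i(K)$ with $\operatorname{Tr}(\alpha_L)=[L:K]\alpha$. In particular, $H^i(K)\to H^i(L)$ is injective. It is bijective if $L/K$ is purely inseparable. If $N$ is a normal closure of $L/K$, then
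\begin{equation}\label{eq:trace}
(\operatorname{Tr}\gamma)_N=[L:K]_{\mathrm{insep}}\sum_{\sigma:L\to N}\sigma^*\gamma,
\end{equation}
where $\sigma$ runs through the $K$-embeddings. For separable extensions this is base change for finite \'etale maps, and for purely inseparable ones it follows from the bijectivity just mentioned.

For a smooth closed subscheme $\iota:Z\hookrightarrow Y$ of pure codimension $c$ in a smooth $k$-scheme, there is the Gysin sequence
\begin{equation}\label{eq:gysin}
H^{i-2c}(Z)(-c)\xrightarrow{\iota_*}H^i(Y)\to H^i(Y\setminus Z)\xrightarrow{\partial}H^{i+1-2c}(Z)(-c)\xrightarrow{\iota_*}H^{i+1}(Y).
\end{equation}
If $Z$ is a prime divisor on a variety $Y$, we obtain in the limit a residue map $\partial_Z:H^i(k(Y))\to H^{i-1}(k(Z))$. It has the following standard properties.
\begin{enumerate}
\item[(R1)] We have $\partial_Z\beta=0$ if and only if $\beta$ extends over the generic point of $Z$. In this case $\partial_Z((t)\cup\beta)=\beta|_Z$ for a local equation $t$ of $Z$.
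\item[(R2)] Let $L/k(Y)$ be finite, and let $Z'$ be a prime divisor over $Z$ on the normalization of $Y$ in $L$, with ramification index $e$. Then $\partial_{Z'}(\alpha_L)=e\cdot(\partial_Z\alpha)_{k(Z')}$.
\end{enumerate}

\subsection{Decomposable classes}
The decomposable classes form subspaces $D^i(K)\subset H^i(K)$ and $D^i(F_0\bar X)\subset H^i(F_0\bar X)$. We also call the elements of $D^i\otimes\qlb$ decomposable.

\begin{lemma}\label{lem:stable}
Decomposable classes are stable under cup products, under pullback along field extensions over $k$, under transfers and under residues. The subspace $D^i(F_0\bar X)$ is stable under $F$.
\end{lemma}

\begin{proof}
For products and pullbacks, take composita. The claim on transfers then follows from \eqref{eq:trace}. The claim on $F$ follows because $F$ acts as pullback along the Frobenius $k$-endomorphism of $\bar X$.

For residues, (R2) reduces us to a product $a_1\cup\dots\cup a_i$ of degree one classes. Let $t$ be a local equation of $Z$. Write $a_s=b_s+c_s(t)$ with $c_s=\partial_Za_s\in\ql$, so that $\partial_Zb_s=0$. Since $(t)\cup(t)=0$, property (R1) gives
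$$
\partial_Z(a_1\cup\dots\cup a_i)=\sum_s\pm c_s\prod_{u\neq s}b_u|_Z,
$$
which is decomposable.
\end{proof}

The next lemma is special to the field $k=\bar\F$.

\begin{lemma}\label{lem:H1}
Let $Y$ be a smooth projective $k$-variety with Albanese morphism $a:Y\to A$, and let $V\subset Y$ be open and dense. Then $H^1(V)$ is spanned by $a^*H^1(A)$ and by the classes $(u)$ of units $u$ on $V$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_s$ be the divisorial components of $Y\setminus V$. By purity, the sequence
$$
0\to H^1(Y)\to H^1(V)\to\bigoplus_\nu\ql\cdot E_\nu\to H^2(Y)
$$
is exact, and $H^1(Y)=a^*H^1(A)$. Since $\operatorname{NS}(Y)\otimes\ql$ injects into $H^2(Y)$, the kernel of the last map is spanned by algebraically trivial divisors. The group $\operatorname{Pic}^0(Y)(k)$ is torsion, so each such divisor has a nonzero multiple of the form $\operatorname{div}(u)$ with $u$ a unit on $V$. This multiple is the image of $(u)$.
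\end{proof}

\section{Galois actions}\label{sec:galois}

\subsection{Weight arguments}
If $\mu$ is a Weil integer of weight $w$, then $q^w/\mu$ is a conjugate of $\mu$. Hence $\mu$ divides $q^w$, and
\begin{equation}\label{eq:div}
\mu\mid q^{w-1}\quad\Longleftrightarrow\quad q\mid\mu .
\end{equation}
Weights of Weil integers are non-negative, and those of weight $0$ are roots of unity.

\begin{lemma}\label{lem:weights}
Let $X$ be an $\F$-variety. Every eigenvalue of $F$ on $H^i(F_0\bar X)$ has the form $q^r\mu$, where $0\leq r\leq i$ and $\mu$ is a Weil integer of weight $i-r$. In particular, it divides $q^i$.
\end{lemma}

\begin{proof}
It suffices to treat $H^i(\bar U)$ for $U\subset X$ smooth and open. Pullback along an alteration is injective, so we may assume that $U$ is the complement of a strict normal crossing divisor $E=\bigcup E_\nu$ in a smooth projective variety. The Leray spectral sequence of the inclusion filters $H^i(\bar U)$ by subquotients of sums of groups $H^{i-r}(\bar E_I)(-r)$, where $E_I$ is an intersection of $r$ components. The claim now follows from \cite{Del}.
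\end{proof}

\subsection{Eigenvalues on abelian varieties}
The following is a form of \cite[Proposition 1.7]{MR}.

\begin{lemma}\label{lem:honda}
Let $\mu$ be a Weil integer of weight $w$, with $\mu=1$ if $w=0$. There are an abelian variety $B$ over $\F$, of some dimension $g$, and eigenvectors
$$
\beta\in H^w(\bar B)_\mu,\qquad\beta^*\in H^{2g-w}(\bar B)_{q^g/\mu}
$$
such that $\beta$ is a product of degree one classes and $\beta^*\cup\beta$ has degree $1$. Consequently, for every class $\alpha$ on a smooth $k$-scheme,
\begin{equation}\label{eq:recover}
\alpha=p_{1*}\big((\alpha\times\beta^*)\cup p_2^*\beta\big).
\end{equation}
\end{lemma}

\begin{proof}
If $w=0$, take a point. Otherwise, a $w$-th root $\pi$ of $\mu$ is a Weil integer of weight $1$. By Honda's theorem \cite{Hon}, it is the eigenvalue of an eigenvector $b\in H^1(\bar B_0)\otimes\qlb$ for some abelian variety $B_0$ over $\F$. Take $B=B_0^w$ and $\beta=b\times\dots\times b$. The class $\beta^*$ exists by Poincar\'e duality, because $F$ acts semi-simply on the cohomology of an abelian variety.
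\end{proof}

\section{Cycle conjectures}\label{sec:conj}

\subsection{Abelian varieties}
Milne \cite{Mil99} deduced the following statement from the Hodge conjecture for complex abelian varieties with complex multiplication, which is proved in \cite{OAI}. See \cite[Theorem 3.1]{Mil26}.

\begin{theorem}[Milne, OpenAI]\label{thm:AV}
The Tate conjecture holds in every codimension for abelian varieties over finite fields.
\end{theorem}

Together with semi-simplicity, this says that for an abelian variety $A$ over $\F$ the space $H^{2c}(\bar A)_{q^c}$ is spanned by classes of cycles of codimension $c$.

\subsection{Consequences for function fields}
A variety over a finite extension $\F'$ of $\F$ may be regarded as an $\F$-variety, and this replaces its cohomology by the induced representation. Hence each of the three conjectures, if true for all smooth projective varieties over $\F$, is also true over $\F'$.

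The next result is due to Geisser and Kahn \cite{Gei,Kah}. We include the argument in the form we need.

\begin{proposition}\label{prop:GK}
Assume the cycle conjectures over $\F$, and let $X$ be an $\F$-variety.
\begin{enumerate}
\item\label{GK1} $H^i(F_0\bar X)_{q^j}=0$ for $i>j$.
\item\label{GK2} $H^j(F_0\bar X)_{q^j}$ is spanned by products $(u_1)\cup\dots\cup(u_j)$ with $u_s\in\F(X)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a smooth $\F$-variety $U$, consider the cycle map on motivic cohomology
\begin{equation}\label{eq:motivic}
H^i_M(U,\Q(j))\otimes\qlb\longrightarrow H^i(\bar U)_{q^j}.
\end{equation}
Suppose first that $U$ is projective. For $i=2j$, the map is bijective by assumption. For $i\neq2j$, its target vanishes by \cite{Del}. The Tate and semi-simplicity conjectures imply that homological and numerical equivalence agree \cite[Theorem 2.9]{Tat}. By the Beilinson conjecture, they then agree with rational equivalence. Under these hypotheses, Geisser \cite[Theorem 3.3]{Gei} shows that $K_m(U)\otimes\Q=0$ for $m>0$. So the source of \eqref{eq:motivic} also vanishes for $i\neq2j$.

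By means of the $\ell$-adic realization \cite[\S7.2]{CD16}, the map \eqref{eq:motivic} extends to a morphism of cohomological functors on the category of geometric motives over $\F$ with rational coefficients. Here we use that $M\mapsto M_{q^j}$ is exact. This category is generated, as a thick triangulated category, by the twists of motives of smooth projective varieties \cite[Corollary 4.4.3]{CD19}. Hence \eqref{eq:motivic} is bijective for all smooth $U$.

In the limit we get $H^i(F_0\bar X)_{q^j}\simeq H^i_M(\F(X),\Q(j))\otimes\qlb$. The motivic cohomology of a field vanishes for $i>j$ and is Milnor K-theory for $i=j$, see \cite[Theorems 3.6 and 5.1]{MVW}. Since \eqref{eq:motivic} is multiplicative, both claims follow.
\end{proof}

\begin{corollary}\label{cor:support}
Assume the cycle conjectures over $\F$. Let $Y$ be a smooth $\F$-variety, let $\xi\in H^a(\bar Y)_{q^b}$, and let $0\leq c\leq a-b$. Then $\xi$ vanishes outside a closed subset $Z\subset Y$ of codimension at least $c$.
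\end{corollary}

\begin{proof}
We use induction on $c$, starting with $Z=Y$. Suppose that $\xi$ vanishes outside a reduced closed subset $Z$ of codimension at least $c$, where $c<a-b$. Choose a closed subset $Z_1\subset Z$ of codimension greater than $c$ in $Y$ such that $Z^\circ=Z\setminus Z_1$ is smooth of pure codimension $c$, or empty.

By \eqref{eq:gysin}, the restriction of $\xi$ to $\bar Y\setminus\bar Z_1$ equals $\iota_*\zeta$ for some $\zeta\in H^{a-2c}(\bar Z^\circ)_{q^{b-c}}$. Since $a-2c>b-c$, Proposition \ref{prop:GK}\eqref{GK1} shows that $\zeta$ vanishes on a dense open subset of $Z^\circ$. After we add the complement of that subset to $Z_1$, the class $\xi$ vanishes outside $Z_1$.
\end{proof}

\section{Decomposable classes at the generic point}\label{sec:dec}

\subsection{Proof of Theorem \ref{thm:eigen}}

\begin{proposition}\label{prop:vanish}
If $\lambda$ divides $q^{i-1}$, then $D^i(F_0\bar X)_\lambda=0$ for every $\F$-variety $X$.
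\end{proposition}

\begin{proof}
Let $\alpha\in D^i(F_0\bar X)_\lambda$. We are free to enlarge $\F$, so we may assume that $X$ is geometrically integral. Choose a finite extension $L$ of $k(\bar X)$ over which $\alpha$ is a linear combination of products of degree one classes. By \cite{dJ}, we may assume that $L=k(\bar Y)$ for a smooth projective variety $Y$. The finitely many degree one classes involved are defined on a dense open subset $\bar V\subset\bar Y$.

By Lemma \ref{lem:H1}, there is a morphism
$$
h=(a,u_1,\dots,u_m):\bar V\longrightarrow\bar A\times\Gm^m
$$
which is surjective on $H^1$, where $a:\bar Y\to\bar A$ is the Albanese morphism. We enlarge $\F$ so that all these data, including the inclusion $k(\bar X)\subset L$, are defined over $\F$. Then $\alpha_L$ lies in the image of
$$
H^i(\bar A\times\Gm^m)_\lambda=\bigoplus_rH^{i-r}(\bar A)_{\lambda/q^r}\otimes H^r(\Gm^m).
$$
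Since $H^i(F_0\bar X)\to H^i(L)$ is injective, it suffices to prove the following: if $0\neq\gamma\in H^w(\bar A)_\mu$ with $w=i-r$ and $\mu=\lambda/q^r$, then $a^*\gamma$ vanishes in $H^w(L)\otimes\qlb$.

Here $\mu$ is a Weil integer of weight $w$, and it divides $q^{w-1}$. By \eqref{eq:div}, $\mu/q$ is a Weil integer of weight $w-2$. If $w=2$, we enlarge $\F$ so that $\mu/q=1$. Let $B$, $g$, $\beta$ and $\beta^*$ be attached to $\mu/q$ by Lemma \ref{lem:honda}. Then
$$
\gamma\times\beta^*\in H^{2g+2}(\bar A\times\bar B)_{q^{g+1}}.
$$
By Theorem \ref{thm:AV}, this class is a linear combination of classes of cycles of codimension $g+1$. The same is then true for its pullback $a^*\gamma\times\beta^*$ to $\bar Y\times\bar B$. Such cycles have dimension $\dim Y-1$, so they do not dominate $\bar Y$. Thus $a^*\gamma\times\beta^*$ vanishes on $V'\times\bar B$ for some dense open $V'\subset\bar Y$. By \eqref{eq:recover}, $a^*\gamma$ vanishes on $V'$.
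\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
The two conditions on $\lambda$ are necessary by Lemma \ref{lem:weights} and Proposition \ref{prop:vanish}.

Conversely, let $\lambda$ have weight $v$, divide $q^i$, and not divide $q^{i-1}$. Then $i\leq v\leq2i$. Put $r=v-i$, $w=i-r$ and $\mu=\lambda/q^r$. The number $\mu$ is conjugate to $q^i/\lambda$, so it is a Weil integer of weight $w$. By \eqref{eq:div}, it is not divisible by $q$.

If $w=0$, then $\mu$ is a root of unity, say of order $m$, and we take $X=\Gm^i\times\Spec\F_{q^m}$. If $w>0$, take $B$ and $\beta$ as in Lemma \ref{lem:honda}. All eigenvalues on the kernel of $H^w(\bar B)\to H^w(F_0\bar B)$ are divisible by $q$, see \cite[1.14]{MR}. Hence $\beta$ is nonzero at the generic point. On $X=\Gm^r\times B$, the class $(t_1)\cup\dots\cup(t_r)\cup\beta$ is decomposable and has eigenvalue $\lambda$. It is nonzero at the generic point, because its iterated residue is $\beta$.
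\end{proof}

\subsection{Generation in degree one}

\begin{theorem}\label{thm:generation}
Assume the cycle conjectures over $\F$. Then $D^i(K)=H^i(K)$ for every finitely generated field $K/k$ and every $i$.
\end{theorem}

\begin{proof}
After enlarging $\F$, we have $K=k(\bar X)$ for a geometrically integral $\F$-variety $X$. It suffices to show that each class $\alpha\in H^i(F_0\bar X)_\lambda$ is decomposable. We represent $\alpha$ by a class in $H^i(\bar U)_\lambda$, where $U\subset X$ is smooth, open and dense.

By Lemma \ref{lem:weights}, we may assume that $\lambda=q^r\mu$ for a Weil integer $\mu$ of weight $w=i-r$. If $w=0$, we enlarge $\F$ so that $\mu=1$. Let $B$, $g$, $\beta$ and $\beta^*$ be as in Lemma \ref{lem:honda}, and consider
$$
\xi:=\alpha\times\beta^*\in H^{r+2g}(\bar U\times\bar B)_{q^{r+g}}.
$$
By Corollary \ref{cor:support}, $\xi$ vanishes outside a reduced closed subset $Z\subset U\times B$ of codimension at least $g$. In other words, $\dim Z\leq\dim U$.

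The projection $f:Z\to U$ is proper. We remove from $U$ the images of the singular locus of $Z$, of the components of $Z$ that do not dominate $U$, and of the fibres of positive dimension. Each of these images is a proper closed subset of $U$. If $Z$ is now empty, then $\alpha=0$ by \eqref{eq:recover}. Otherwise, $\iota:Z\hookrightarrow U\times B$ is smooth of pure codimension $g$, and $f$ is finite.

By \eqref{eq:gysin}, we have $\xi=\iota_*\zeta$ for some $\zeta\in H^r(\bar Z)_{q^r}$. Equation \eqref{eq:recover} and the projection formula give
$$
\alpha=f_*\big(\zeta\cup(p_2\circ\iota)^*\beta\big).
$$
At the generic points of $\bar Z$, the class $\zeta$ is decomposable by Proposition \ref{prop:GK}\eqref{GK2}. The class $\beta$ is a product of degree one classes. Hence $\alpha$ is decomposable by Lemma \ref{lem:stable}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:projective}}
We use the moving lemma of Friedlander and Lawson \cite[Theorem 3.1]{FL} in the following form. Let $P$ be a smooth projective $k$-variety with a fixed projective embedding, and let $e$ be an integer. Then every cycle of codimension $g$ on $P$ is rationally equivalent to one whose support meets every $g$-dimensional subvariety of degree at most $e$ in a finite set.

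\begin{proof}[Proof of Theorem \ref{thm:projective}]
Assume the Tate and semi-simplicity conjectures. Let $X$ be a smooth projective $k$-variety, and enlarge $\F$ so that $X$ has a model over $\F$. For $i\geq1$, the space $H^i(X)\otimes\qlb$ has a basis of eigenvectors. Let $\alpha$ be one of them, with eigenvalue $\mu$, and let $B$, $g$, $\beta$ and $\beta^*$ be as in Lemma \ref{lem:honda}.

The class $\alpha\times\beta^*\in H^{2g}(X\times\bar B)\otimes\qlb$ is an eigenvector for $q^g$. By the Tate conjecture, it equals $\sum c_\nu[Z_\nu]$ for subvarieties $Z_\nu$ of codimension $g$ and $c_\nu\in\qlb$. All fibres $\{x\}\times\bar B$ have the same degree. By the moving lemma, we may therefore assume that each $Z_\nu$ is finite, and hence surjective, over $X$.

Choose a smooth projective alteration $f:Y\to X$ such that $k(Y)$ contains a normal closure of $k(Z_\nu)/k(X)$ for every $\nu$ and for each of the finitely many $\alpha$. The cycle $(f\times\id)^*Z_\nu$ has dimension $\dim Y$ and is supported on $Y\times_XZ_\nu$. Every reduced component of $Y\times_XZ_\nu$ of that dimension is finite and birational over $Y$. Since $Y$ is normal, such a component is the graph of a morphism $Y\to\bar B$. Thus $f^*\alpha\times\beta^*$ is a linear combination of the classes of graphs of morphisms $\sigma:Y\to\bar B$. By \eqref{eq:recover}, $f^*\alpha$ is the corresponding linear combination of the classes $\sigma^*\beta$, and these are products of degree one classes.

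Conversely, assume that such alterations exist. Both conjectures may be checked after enlarging $\F$. So let $X$, $f:Y\to X$ and the Albanese morphism $a:Y\to A$ be defined over $\F$. By assumption, the injective map $f^*$ sends $H^*(\bar X)$ into $a^*H^*(\bar A)$. Hence $H^*(\bar X)$ is a subquotient of $H^*(\bar A)$, and so it is semi-simple. If $\alpha\in H^{2c}(\bar X)_{q^c}$, then $f^*\alpha=a^*\gamma$ for some $\gamma\in H^{2c}(\bar A)_{q^c}$. The class $\gamma$ is algebraic by Theorem \ref{thm:AV}, and hence so is $\alpha=(\deg f)^{-1}f_*a^*\gamma$.
\end{proof}

\section{Reduction to the varieties $U_n$}\label{sec:Un}

\subsection{Lifting classes along residues}
We show that every class at the generic point of projective space is an iterated residue of a class on some $U_n$.

\begin{lemma}\label{lem:torus}
Let $W\simeq\Gm^N$ over $\F$, and let $V\subset W$ be a smooth prime divisor. Then
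$$
\partial:H^{i+1}(\bar W\setminus\bar V,\ql(j+1))\longrightarrow H^i(\bar V,\ql(j))
$$
is surjective. If $i\neq j$, it is bijective on $G_\F$-invariants.
\end{lemma}

\begin{proof}
The algebra $H^*(\bar W)$ is the exterior algebra on the classes of the coordinates. Taking residues along the coordinate hyperplanes, we see that it injects into $H^*(F_0\bar W)$, and hence into $H^*(\bar W\setminus\bar V)$. So \eqref{eq:gysin} gives a short exact sequence
$$
0\to H^{i+1}(\bar W,\ql(j+1))\to H^{i+1}(\bar W\setminus\bar V,\ql(j+1))\xrightarrow{\partial}H^i(\bar V,\ql(j))\to0.
$$
On the first term $F$ acts by $q^{i-j}$, so $F-1$ is bijective there if $i\neq j$. The second claim follows from the snake lemma.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $m\geq1$ and $\alpha\in H^i(F_0\CP^m_k,\ql(j))$. There are an integer $r$ and a class
$$
\tilde\alpha\in H^{i+r}(\bar U_{m+r},\ql(j+r))
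$$
such that $\alpha$ is obtained by $r$ successive residues from the restriction of $\tilde\alpha$ to the generic point. If $\alpha$ is $G_\F$-invariant and $i\neq j$, then $\tilde\alpha$ can be chosen $G_\F$-invariant.
\end{proposition}

\begin{proof}
The class $\alpha$ is defined on $\bar V_0$, where
$$
V_0=\{t_1\cdots t_m\cdot P_0\neq0\}\subset\A^m
$$
for some nonzero polynomial $P_0$. If $\alpha$ is invariant, we may assume that its representative on $\bar V_0$ is invariant. We replace $P_0$ by $t_1^2$ times the product of its conjugates over $\F_p$. Every element of $\F_p$ is a sum of ones, so we can then write
$$
P_0=M_1+\dots+M_s
$$
with monomials $M_1,\dots,M_s$ of degree at least $2$ and coefficient $1$, repetitions being allowed.

We now introduce variables $z_1,z_2,\dots$ one at a time. After $\nu$ steps we will have the following data:
\begin{itemize}
\item polynomials $g_1,\dots,g_\nu$, where $g_u$ is the difference of $z_u$ and a product of two of the variables $t_1,\dots,t_m,z_1,\dots,z_{u-1}$;
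\item a sum $P_\nu$ of $s$ monomials, each of which is a monomial in the $t$'s times at most one variable $z_u$, with no $z_u$ occurring in two summands.
\end{itemize}
Put
$$
T_\nu=\{t_1\cdots t_m\cdot g_1\cdots g_\nu\neq0\}\subset\A^{m+\nu},\qquad V_\nu=T_\nu\cap\{P_\nu\neq0\}.
$$
The functions $t_1,\dots,t_m,g_1,\dots,g_\nu$ are coordinates on $\A^{m+\nu}$, so $T_\nu\simeq\Gm^{m+\nu}$.

Suppose that some summand of $P_\nu$ has degree at least $2$. Write it as $yy'M$, where $y,y'$ are variables and $M$ is a monomial in the $t$'s alone. Put
$$
g_{\nu+1}=z_{\nu+1}-yy',\qquad P_{\nu+1}=P_\nu+Mg_{\nu+1}.
$$
Thus $P_{\nu+1}$ arises from $P_\nu$ by replacing $yy'M$ with $z_{\nu+1}M$, and it has the required shape. Consider
$$
W=(T_\nu\times\A^1)\cap\{P_{\nu+1}\neq0\},
$$
where $z_{\nu+1}$ is the coordinate on $\A^1$. The polynomial $P_{\nu+1}$ has degree one in $z_{\nu+1}$, and its leading coefficient $M$ is a unit on $T_\nu$. Hence $W\simeq T_\nu\times\Gm$. The divisor $\{g_{\nu+1}=0\}\subset W$ is isomorphic to $V_\nu$, and its complement is $V_{\nu+1}$.

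By Lemma \ref{lem:torus}, every class in $H^{i+\nu}(\bar V_\nu,\ql(j+\nu))$ is therefore the residue of a class in $H^{i+\nu+1}(\bar V_{\nu+1},\ql(j+\nu+1))$. If $i\neq j$, invariant classes have invariant lifts.

Each step lowers the degree of one summand by one, so the process stops after some number $r$ of steps. All $M_u$ had degree at least $2$, so $P_r$ is a sum of $s$ distinct variables $z_u$. We rename these variables $x_1,\dots,x_s$ and the remaining ones $x_{s+1},\dots,x_{m+r}$. All equations of $\A^{m+r}\setminus V_r$ then appear in \eqref{eq:Un}, so that $U_{m+r}\subset V_r$. We lift $\alpha$ step by step to $\bar V_r$ and let $\tilde\alpha$ be the restriction of the result to $\bar U_{m+r}$.
\end{proof}

\begin{corollary}\label{cor:sparse}
Let $S$ be a set of pairs $(a,n)$ of integers on which $\min(a,n-a)$ is unbounded above. Assume that for all $(a,n)\in S$, every class in $H^a(\bar U_n)$ is decomposable at the generic point. Then $D^i(F_0\CP^m_k)=H^i(F_0\CP^m_k)$ for all $i$ and $m$.
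\end{corollary}

\begin{proof}
By Proposition \ref{prop:lift} and Lemma \ref{lem:stable}, it suffices to show that every class $\gamma\in H^b(\bar U_d)$ is decomposable at the generic point, for all $b$ and $d$. We may assume that $b\leq d$, because $U_d$ is affine.

Choose $(a,n)\in S$ with $a\geq b$ and $n-a\geq d-b$, so that $d\leq d+a-b\leq n$. The projection to the first $d$ coordinates maps $U_n$ to $U_d$; call it $\rho$. By assumption, the class
$$
(x_{d+1})\cup\dots\cup(x_{d+a-b})\cup\rho^*\gamma\in H^a(\bar U_n)
$$
is decomposable at the generic point. Hence so is $(x_{d+1})\cup\dots\cup(x_n)\cup\rho^*\gamma$. By (R1), the iterated residue of this class along $x_{d+1}=0,\dots,x_n=0$ is $\gamma$. We conclude by Lemma \ref{lem:stable}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}, and of Corollary \ref{cor:eigen}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
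The implication \eqref{main1}$\Rightarrow$\eqref{main4} is Theorem \ref{thm:generation}.

Assume \eqref{main4}. Since $H^n(\bar U_{2n})$ is finite-dimensional, a single finite extension $L$ of $k(\bar U_{2n})$ decomposes all of its classes. We may take $L$ separable, because purely inseparable extensions do not change cohomology. A sufficiently small \'etale model $V\to\bar U_{2n}$ of $L$ then satisfies \eqref{main3}.

The implication \eqref{main3}$\Rightarrow$\eqref{main2} follows from Corollary \ref{cor:sparse}, applied to the pairs $(n,2n)$.

Assume \eqref{main2}. Then $H^{2i}(F_0\CP^n_k,\ql(i+1))^{G_\F}$ is contained in $D^{2i}(F_0\CP^n_k)_{q^{i+1}}$. For $i\geq2$ the number $q^{i+1}$ divides $q^{2i-1}$, so this space vanishes by Proposition \ref{prop:vanish}. Theorem \ref{thm:BS} now gives \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
The cycle conjectures imply the condition on eigenvalues by Theorem \ref{thm:generation} and Proposition \ref{prop:vanish}. Conversely, that condition excludes the eigenvalue $q^{i+1}$ in degree $2i$ for all $i\geq2$, so Theorem \ref{thm:BS} applies.
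\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The cycle conjectures imply the stated vanishing by Proposition \ref{prop:GK}\eqref{GK1}. Conversely, assume that vanishing, and let $\alpha\in H^{2i}(F_0\CP^m_k,\ql(i+1))^{G_\F}$ with $i,m\geq2$. Then $2i>i+1$. By Proposition \ref{prop:lift}, $\alpha$ is an iterated residue of an invariant class
$$
\tilde\alpha\in H^{2i+r}(\bar U_{m+r},\ql(i+1+r)).
$$
This class vanishes at the generic point by assumption, so $\alpha=0$. We conclude by Theorem \ref{thm:BS}.
\end{proof}

\begin{remark}
Proposition \ref{prop:vanish} applies to one variety and one degree at a time. Hence vanishing can also be replaced by decomposability in the effective criteria of \cite[Theorem 7.1]{BS}. In particular, if all classes at the generic point of $\CP^{d+1}_k$ are decomposable, then the Tate and Beilinson conjectures hold for all smooth projective $\F$-varieties of dimension at most $d$.
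\end{remark}

\begin{remark}\label{rem:degrees}
By Corollary \ref{cor:sparse}, the groups $H^n(\bar U_{2n})$ in Theorem \ref{thm:main} may be replaced by $H^a(\bar U_n)$ for any sequence of pairs $(a,n)$ along which both $a$ and $n-a$ tend to infinity. The argument does not cover sequences along which one of the two stays bounded.
\end{remark}

\end{document}
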